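\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Real}{\operatorname{Real}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\newtheorem*{Pro}{Problem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

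\begin{document}

\title{Equations of orbits in $(\mathbb{P}^r)^n$ and the Gale transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal generators of the ideal of every $GL_{r+1}$-orbit closure in $(\PP^r)^n$, and of the generalized matrix orbit closure of every $d\times n$ matrix. In all characteristics they have degree at most $2d$, and this is sharp. In characteristic zero they are dual to explicit linear systems with base conditions along the Gale transform.

Unlike the Chow class and the Hilbert series, the number of generators is not determined by the matroid. As an application, we show that the loci of configurations in linear general position in $\PP^3$ with prescribed numbers of generators satisfy Mn\"ev universality.
\end{abstract}

\maketitle

\section{Introduction}

A configuration of $n$ points in $\PP^r$ gives a subvariety of $(\PP^r)^n$, the closure of its $GL_{r+1}$-orbit. Much of what is known about this variety depends only on the matroid of the configuration. This was proved for the Chow class by Li \cite{Li}, for the equivariant Chow class by Lee, Patel, Spink and Tseng \cite{LPST}, and for the equivariant Hilbert series by Berget and Fink \cite{BF22}. These results are striking because the realizations of one matroid can form an arbitrarily complicated space.

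The equations have been studied through determinants and Gr\"obner bases. The ideal is generated by minors built from the linear relations among the points \cite{BF18,Li,CDG}. A Gr\"obner basis in general coordinates can be read off from the matroid, and its elements have degree up to $(r+1)^2$. This description is very redundant, and it does not say which equations are needed.

In this paper we find the minimal generators. The argument has two parts. An elementary count with fundamental circuits shows that every minor involving more than $2r+2$ points is redundant. A duality computation on the permutohedral variety then shows that the only redundancies are the obvious ones, which come from block triangular matrices.

The answer has the following features.
\begin{enumerate}
\item It applies to the generalized matrix orbits of \cite{LPST}, attached to a $d\times n$ matrix with $d$ arbitrary. The sharp degree bound is $2d$, whatever $r$ and $n$ may be.
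\item For points in linear general position, the generators are counted by sections of homogeneous bundles on a projective space, vanishing once or twice at the Gale dual points. Hypersurfaces through these points, and hypersurfaces singular at them, are special cases.
\item The matroid does not determine the equations. For example, seven points on a twisted cubic need $36$ more than seven general points of $\PP^3$.
\end{enumerate}
The last item raises a natural question.
\begin{Pro}
Among configurations with a fixed matroid, how complicated are the loci on which the numbers of generators take prescribed values?
\end{Pro}
We show that they are as complicated as the realization spaces of arbitrary rank three matroids, even when the fixed matroid is uniform of rank four.

Two limitations should be stated plainly. We treat generators only: the higher syzygies are expressed as sheaf cohomology in \eqref{eq:tor}, but are not computed. We also do not reach the best known open problem about equations in this subject, White's conjecture that the toric ideal of every matroid is generated by quadrics (see \cite{Lar,Erc} for its status).

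\subsection{Relation to Previous Work}
Berget and Fink \cite{BF18} asked how far the matroid controls the algebra of a matrix orbit closure. Building on Kapranov \cite{Kap}, they gave determinantal equations set-theoretically, and conjectured that these generate the prime ideal. That statement follows from work of Li \cite{Li} and of Conca, De Negri and Gorla \cite{CDG}. We include a proof in Appendix \ref{app} for completeness and claim no novelty for it.

The case $d=4$, $r=2$ occurs in computer vision as the resectioning variety. Connelly, Duff and Loucks-Tavitas \cite{CDL} gave Gr\"obner bases for general world points, and the twisted cubic is a classical critical configuration for resectioning \cite{Buc}. For the related multiview varieties, Agarwal, Pryhuber and Thomas \cite{APT} determined which minors generate.

Computing syzygies from a collapsing of a vector bundle is the method of Kempf, Lascoux and Weyman \cite{Wey}. The bundles we use are the tautological bundles of \cite{BEST}. Eur \cite{Eur} showed that the cohomology of their exterior and symmetric powers depends only on the matroid, and asked about other Schur functors. Corollary \ref{cor:eur} gives a negative answer. A similar loss of matroid invariance was found for power ideals by Ardila and Postnikov \cite{AP}.

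\section{Definitions}
We work over an algebraically closed field $K$. It has characteristic zero except in Theorem \ref{thm:degree}, Theorem \ref{thm:minors}, Section \ref{sec:degree} and Appendix \ref{app}, where the characteristic is arbitrary.

\subsection{Matrices, matroids and Gale transforms}
Let $M$ be a $d\times n$ matrix of rank $d$ with nonzero columns $v_1,\dots,v_n\in V=K^d$, and let $E=\{1,\dots,n\}$. For $J\subset E$, let $M_J$ be the submatrix on the columns $J$ and $\rk(J)$ its rank. Put
\[
\Rel_J=\Big\{\rho\in K^J \;\Big|\; \sum_{e\in J}\rho_ev_e=0\Big\},\qquad Q_J=\Rel_J^*.
\]
For $e\in J$, let $p_e\in Q_J$ be the functional $\rho\mapsto\rho_e$. These vectors span $Q_J$ and form the \emph{Gale transform} of $M_J$. When $J$ is understood we write $Q=Q_J$ and $q=\dim Q=|J|-\rk(J)$.

We say that $M$ is in \emph{linear general position} if any $d$ columns are independent. If also $|J|>d$, then any $q$ of the $p_e$ are independent.

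\subsection{Generalized matrix orbit closures}
Fix $r\ge1$ and $W=K^{r+1}$. Following \cite{LPST}, let $X_M\subset\PP(W)^n$ be the closure of the set of points $([gv_1],\dots,[gv_n])$, where $g\in\Hom(V,W)$ kills no column. For $d\le r+1$ this is a $GL_{r+1}$-orbit closure, and every orbit closure arises in this way.

Let $R=\Sym(W^*\otimes K^n)$ be the coordinate ring of the space of $(r+1)\times n$ matrices. It is graded by $\mathbb{N}^n$, one factor for each column, and $\mm$ denotes its homogeneous maximal ideal. The multihomogeneous ideal $I_M$ of $X_M$ is the prime ideal of the matrices $gMt$, with $t$ diagonal.

\begin{Def}
The space of \emph{minimal generators} in multidegree $u$ is $\cG_u=(I_M/\mm I_M)_u$, and $\beta_u=\dim\cG_u$. We identify a subset $J$ with its indicator vector.
\end{Def}

The space $\cG_J$ depends only on $M_J$, because $I_{M_J}$ is the intersection of $I_M$ with the ring of the columns in $J$.

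\subsection{Determinantal equations}
We view $L_J=W^*\otimes\Rel_J$ as a space of linear forms $\ell=\sum_{e\in J}\ell_e$, where $\ell_e$ involves only column $e$. Define
\[
{\det}_J:\bw^{|J|}L_J\to R,\qquad \ell^1\wedge\dots\wedge\ell^{|J|}\mapsto\det(\ell^i_e)_{i,e},
\]
and let $D_J$ be its image. At the point $gMt$, the matrix $(\ell_e^i)$ kills the vector $(t_e^{-1})$. Hence $D_J\subset I_M$.

\begin{Def}
A product $\ell^1\wedge\dots\wedge\ell^{|J|}$ is \emph{block triangular} if, for some $\emptyset\ne J'\subsetneq J$, at least $|J'|$ of its factors lie in $L_{J'}$.
\end{Def}

The determinant of such a product is a multiple of an element of $D_{J'}$, so it vanishes in $\cG_J$.

\subsection{Linear systems on the Gale transform}
Write $S_\mu$ for the Schur functor of a partition $\mu$, and $\mu'$ for the conjugate partition. For $F\subset J$, let $\langle p_F\rangle\subset Q$ be the span of the $p_e$ with $e\in F$. Let $K^\times$ act on $Q$ with weight $1$ on $\langle p_F\rangle$ and weight $0$ on a complement. For $s$ in $S_\mu Q$ or in $\bw^k(W\otimes Q)$, let $\ord_F(s)$ be the least weight occurring in $s$, with $\ord_F(0)=\infty$. This does not depend on the complement.

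\begin{Def}
For a partition $\mu$ of $|J|$, set
\[
Y_\mu(J)=\{s\in S_\mu Q\mid \ord_F(s)>|F|\text{ for all }\emptyset\ne F\subsetneq J\}.
\]
\end{Def}

On the space $\PP(Q)$ of lines in $Q$, consider the homogeneous bundle
\[
\cE_\mu=S_{(\mu_1,\dots,\mu_{q-1})}\big(Q/\cO(-1)\big)\otimes\cO(-\mu_q).
\]
By the Borel--Weil theorem, $H^0(\cE_\mu)=S_\mu Q$ if $\mu_{q-1}\ge\mu_q$. If the last entry of $\mu$ is allowed to exceed $\mu_{q-1}$, then $H^0(\cE_\mu)=0$.

\section{Statement of Results, extended example, and high level outline}

The first theorem bounds the degrees of the generators.

\begin{Main}\label{thm:degree}
In any characteristic, $I_M$ is generated in degree at most $2d$. More precisely, $\cG_u\ne0$ only if $u$ is a subset of $E$ which is a union of two independent sets. If $M$ is in linear general position, then $\cG_J\neq0$ for every $J$ of size $2d$.
\end{Main}

The second identifies them.

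\begin{Main}\label{thm:formula}
For every $M$ and every nonempty $J\subset E$, the map $\det_J:\bw^{|J|}L_J\to\cG_J$ is surjective, and its kernel is spanned by the block triangular products. As a representation of $GL(W)$,
\[
\cG_J\cong\bigoplus_{\mu\vdash|J|}S_{\mu'}(W^*)\otimes Y_\mu(J)^*.
\]
\end{Main}

In linear general position the spaces $Y_\mu(J)$ are classical.

\begin{Main}\label{thm:uniform}
Let $M$ be in linear general position, let $|J|=d+q$ with $q\ge1$, and let $\mu\vdash|J|$ have at most $q$ parts. Then $Y_\mu(J)$ is the space of sections of $\cE_\mu$ vanishing to order at least $2-\mu_q$ at every point $[p_e]\in\PP^{q-1}$. In particular, for $q\ge2$:
\begin{enumerate}
\item if $\mu=((a+1)^{q-1},1)$, it is the space of forms of degree $a$ vanishing at the points $[p_e]$;
\item if $\mu=(a^{q-1})$, it is the space of forms of degree $a$ singular at the points $[p_e]$.
\end{enumerate}
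\end{Main}

Here is the complete answer for orbits in $\PP^3$.

\begin{Main}\label{thm:P3}
Take $n$ points of $\PP^3$ in linear general position. Their $GL_4$-orbit closure has $\beta_J=28$ for $|J|=6$ and $\beta_J=105$ for $|J|=8$. For $|J|=7$,
\[
\beta_J=\begin{cases}216&\text{if the points of $J$ lie on a twisted cubic,}\\180&\text{otherwise.}\end{cases}
\]
There are no other minimal generators.
\end{Main}

Finally we answer the problem from the introduction. Let $U_n\subset(\PP^3)^n$ be the open set of configurations in linear general position. For a simple rank three matroid $N$ on $k$ elements, let $\Real(N)\subset(\PP^2)^k$ be its realization space. All loci carry the reduced structure.

\begin{Main}\label{thm:murphy}
For every such $N$ there is a locus $S\subset U_n$, for some $n$, with the following properties.
\begin{enumerate}
\item $S$ is defined by prescribing the values of $\beta_J$ for a family of seven-element sets $J$.
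\item There are smooth surjections $S\leftarrow\widetilde S\to\Real(N)$ with irreducible fibers.
\end{enumerate}
\end{Main}

By Mn\"ev--Sturmfels universality \cite{LV}, every singularity of a reduced variety defined over $\mathbb{Q}$ therefore occurs on such a locus, up to smooth factors. All the orbit closures parametrized by $U_n$ nevertheless have the same equivariant Hilbert series \cite{BF22}.

\subsection{Extended Example}
Take seven points of $\PP^3$ in linear general position and let $r=2$. Then $X_M\subset(\PP^2)^7$ is the closure of the set of their linear projections to a plane. We compute $\cG_E$.

\subsubsection{The minors} Here $\dim Q=3$ and $\dim L_E=9$. Up to a one-dimensional twist,
\[
\bw^7L_E\cong\bw^2(W\otimes Q)=\big(\Sym^2W\otimes\bw^2Q\big)\oplus\big(\bw^2W\otimes\Sym^2Q\big).
\]
Each summand has dimension $18$.

\subsubsection{The redundant minors} A proper nonempty subset $J'$ has $\dim L_{J'}\ge|J'|$ only if $J'=E\setminus e$, and then $\dim L_{J'}=6$. The corresponding block triangular products span $\bw^6L_{J'}\wedge L_E$. Under the isomorphism above this is
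\[
\bw^2(W\otimes p_e)=\bw^2W\otimes p_e^2.
\]

\subsubsection{The generators} Theorem \ref{thm:formula} now gives
\[
\cG_E\cong\big(\Sym^2W\otimes\bw^2Q\big)\oplus\Big(\bw^2W\otimes\Sym^2Q/\langle p_1^2,\dots,p_7^2\rangle\Big).
\]
The seven squares span $\Sym^2Q$ unless the points $[p_e]$ lie on a conic. So $\beta_E$ is $18$ in general, and $21$ when the Gale transform lies on a conic.

\subsection{High level outline}
Section \ref{sec:known} recalls two facts: the minors generate, and matrix orbit closures have rational singularities. In Section \ref{sec:degree} we write the minors in a basis of fundamental circuits and apply the pigeonhole principle. In Section \ref{sec:formula} we identify $\cG_E$ with part of a \emph{top} cohomology group on the permutohedral variety. Serre duality turns it into a space of sections, with one vanishing condition for each boundary divisor. Section \ref{sec:uniform} specializes this to linear general position. In Section \ref{sec:murphy} a Cremona transformation converts collinear triples, which the matroid records, into twisted cubics, which only the equations record.

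\section{What is known about the ideal}\label{sec:known}

\begin{Thm}[\cite{Li,CDG}; see Appendix \ref{app}]\label{thm:minors}
In any characteristic, $I_M$ is generated by the spaces $D_J$ with $\emptyset\ne J\subset E$.
\end{Thm}

Thus $\cG_u=0$ unless $u$ is a subset $J$, and $\det_J$ surjects onto $\cG_J$.

\begin{Thm}[\cite{BF22}]\label{thm:rational}
In characteristic zero, the closure of the $GL_d\times(K^\times)^n$-orbit of $M$ in the space of $d\times n$ matrices is normal and has rational singularities.
\end{Thm}

\section{The degree bound}\label{sec:degree}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Suppose that some $S\subset J$ has $|S|>2\rk(S)$. We show that $\cG_J=0$.

Choose a maximal independent set $B\subset J$ containing a maximal independent subset of $S$. For $f\in J\setminus B$, let $\rho^f$ be the relation supported on $B\cup\{f\}$ with $\rho^f_f=1$. These relations form a basis of $\Rel_J$, and $\rho^f$ is supported on $S$ when $f\in S$. So $D_J$ is spanned by determinants whose rows have the form $w\otimes\rho^f$ with $w\in W^*$. Fix one, and let $n_f$ be the number of its rows that use $\rho^f$. Only those rows can have a nonzero entry in column $f$.

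If some $n_f=0$, the determinant vanishes. If some $n_f=1$, expansion along column $f$ writes it as a linear form times an element of $D_{J\setminus f}$. Otherwise at least
\[
2|S\setminus B|=2|S|-2\rk(S)>|S|
\]
rows are supported on the columns $S$, and the determinant again vanishes. In every case it is zero in $\cG_J$.

Hence $\cG_J\ne0$ forces $|S|\le2\rk(S)$ for all $S\subset J$. In particular $|J|\le2d$. By Edmonds' covering theorem \cite{Edm}, $J$ is a union of two independent sets.

Now let $M$ be in linear general position and $|J|=2d$. Setting all but two rows of the matrix of variables to zero maps each $D_{J'}$ onto the corresponding space for $r=1$. So we may assume $r=1$. For $\emptyset\ne J'\subsetneq J$ we then have
\[
\dim L_{J'}=2\max(0,|J'|-d)<|J'|,
\]
so $D_{J'}=0$ and $\cG_J=D_J$. The space $D_J$ is spanned by one $2d\times2d$ determinant. Evaluate it at a matrix with $d$ columns equal to $(1,0)$ and $d$ columns equal to $(0,1)$. Up to sign the result is a product of two maximal minors of the Gale transform, so it is nonzero.
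\end{proof}

\begin{Cor}
A point of $(\PP^r)^n$ lies in $X_M$ if and only if, for every $J$ with $|J|\le2d$, its projection to $(\PP^r)^J$ lies in $X_{M_J}$.
\end{Cor}

\section{Formula for the minimal generators}\label{sec:formula}

Since $\cG_J$ depends only on $M_J$, it suffices to treat $J=E$. We may assume $n\ge2$, as $\Rel_E=0$ when $n=1$.

\subsection{The permutohedral variety}
Let $T=(K^\times)^n$ and let $\Pi$ be the permutohedral variety, a smooth projective toric variety of dimension $n-1$ with dense torus $T/K^\times$. It has a boundary divisor $\Delta_F$ for each $\emptyset\ne F\subsetneq E$. The curve
\begin{equation}\label{eq:curve}
t_e=z\quad(e\in F),\qquad t_e=1\quad(e\notin F)
\end{equation}
meets the open orbit of $\Delta_F$ transversally at $z=0$. The invariant logarithmic volume form gives an equivariant isomorphism $\omega_\Pi\cong\cO(-\sum_F\Delta_F)$.

The map sending $t$ to the row space of $Mt$ extends to a morphism $\pi$ from $\Pi$ to the Grassmannian \cite{BEST}. Let $\cS$ be the pullback of the tautological subbundle. There is a $T$-equivariant exact sequence
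\begin{equation}\label{eq:taut}
0\to\cK\to K^n\otimes\cO_\Pi\to\cS^\vee\to0,
\end{equation}
in which the fiber of $\cK$ at $t$ is $t^{-1}\Rel_E$.

\begin{Lem}\label{lem:vanishing}
For every $W$, we have $H^0(\Pi,\Sym(W^*\otimes\cS^\vee))=R/I_M$, and the higher cohomology vanishes.
\end{Lem}

\begin{proof}
The image $Y$ of $\pi$ is a torus orbit closure, and it is normal \cite{Whi}. The stabilizer in $T$ of the row space of $M$ is connected, so the toric morphism $\Pi\to Y$ has connected fibers. Hence $R\pi_*\cO_\Pi=\cO_Y$.

First let $\dim W=d$. The total space of $W\otimes\cS$ over $Y$ has rational singularities. It maps properly to the orbit closure of Theorem \ref{thm:rational}, and the map is birational because a matrix of rank $d$ determines its row space. That theorem gives the lemma in this case.

By the Cauchy formula, it follows for every $\lambda$ with at most $d$ parts that $S_\lambda\cS^\vee$ has no higher cohomology and that $S_\lambda K^n\to H^0(S_\lambda\cS^\vee)$ is surjective. For other $\lambda$ the bundle is zero. Applying the Cauchy formula again, for any $W$ the higher cohomology vanishes and $R$ surjects onto $H^0$. The kernel consists of the functions vanishing on all matrices $gMt$, so it is $I_M$.
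\end{proof}

For each $k$, the sequence \eqref{eq:taut} gives a right resolution of $\bw^k(W^*\otimes\cK)$ with $j$th term
\[
\bw^{k-j}(W^*\otimes K^n)\otimes\Sym^j(W^*\otimes\cS^\vee).
\]
By Lemma \ref{lem:vanishing} its terms are acyclic, and its global sections form the degree $k$ part of the Koszul complex of $R/I_M$. Therefore
\begin{equation}\label{eq:tor}
\Tor_i^R(R/I_M,K)_k\cong H^{k-i}\big(\Pi,\bw^k(W^*\otimes\cK)\big),
\end{equation}
equivariantly for $GL(W)\times T$. Here $k$ denotes the total degree.

\subsection{Serre duality}

\begin{Prop}\label{prop:dual}
The dual of $\cG_E$ is isomorphic to
\[
\Omega=\{\omega\in\bw^n(W\otimes Q)\mid\ord_F(\omega)>|F|\text{ for all }\emptyset\ne F\subsetneq E\}.
\]
\end{Prop}

\begin{proof}
Take $i=1$ and $k=n$ in \eqref{eq:tor}. The cohomological degree is $n-1=\dim\Pi$. By Serre duality, $\cG_E^*$ is a weight space in the space of sections of $\bw^n(W\otimes\cK^\vee)$ that vanish on every $\Delta_F$.

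Over $T$, identify $\cK_t^\vee$ with $Q$ by dualizing $\rho\mapsto t^{-1}\rho$. The bundle $\cK^\vee$ is generated by the $n$ coordinate functionals, and the $e$th one becomes $t_e^{-1}p_e$. The weight dual to the multidegree $E$ is the sum of the weights of these $n$ sections. So the sections of that weight over the dense torus are
\[
(t_1\cdots t_n)^{-1}\,\omega,\qquad\omega\in\bw^n(W\otimes Q).
\]

The order of vanishing of an eigensection along $\Delta_F$ can be computed on the curve \eqref{eq:curve}. There $\cK^\vee$ is generated by $z^{-1}p_e$ for $e\in F$ and $p_e$ for $e\notin F$. It is therefore freely generated by $z^{-1}\langle p_F\rangle$ and a complement to $\langle p_F\rangle$ in $Q$. Our section restricts to $z^{-|F|}\omega$, so it has order $\ord_F(\omega)-|F|$. It vanishes on every $\Delta_F$ exactly when $\omega\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
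Let $N\subset\bw^nL_E$ be the span of the block triangular products. By Theorem \ref{thm:minors}, $\det_E$ induces a surjection $\bw^nL_E/N\to\cG_E$.

Fix $\emptyset\ne F\subsetneq E$. The annihilator of $L_{E\setminus F}$ in $L_E^*=W\otimes Q$ is $W\otimes\langle p_F\rangle$. Hence $\omega$ kills all products with at least $n-|F|$ factors in $L_{E\setminus F}$ if and only if $\ord_F(\omega)>|F|$. So the annihilator of $N$ is $\Omega$. By Proposition \ref{prop:dual}, the surjection is between spaces of equal dimension, and it is an isomorphism.

The Cauchy decomposition
\[
\bw^n(W\otimes Q)=\bigoplus_\mu S_{\mu'}W\otimes S_\mu Q
\]
is $GL(Q)$-equivariant, so it respects each $\ord_F$. Thus $\Omega=\bigoplus_\mu S_{\mu'}W\otimes Y_\mu(E)$.
\end{proof}

\section{Points in linear general position}\label{sec:uniform}

\subsection{Reduction to conditions at points}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
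We first check that only the singletons $F$ matter. Suppose $\ord_{\{e\}}(s)\ge2$ for all $e\in J$, and let $\emptyset\ne F\subsetneq J$. If $|F|\le q$, extend $\{p_e\}_{e\in F}$ to a basis of $Q$. Every weight of $s$ in this basis has entry at least $2$ at each $e\in F$, so $\ord_F(s)\ge2|F|>|F|$. If $|F|>q$, then $\langle p_F\rangle=Q$ and $\ord_F(s)\ge|J|>|F|$.

Now regard $s$ as a section of $\cE_\mu$. The one-parameter subgroup defining $\ord_{\{e\}}$ fixes $[p_e]$. It acts with weight $\mu_q$ on the fiber of $\cE_\mu$ there, and with weight $1$ on the cotangent space. The degree $j$ part of the Taylor expansion of $s$ thus has weight $\mu_q+j$. So $\ord_{\{e\}}(s)$ equals $\mu_q$ plus the order of vanishing of $s$ at $[p_e]$.

For the two special cases, $\det(Q/\cO(-1))\cong\cO(1)$ gives $\cE_\mu\cong\cO(a)$.
\end{proof}

\subsection{The cases needed for $d\le4$}

\begin{Prop}\label{prop:cases}
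Let $M$ be in linear general position and $|J|=d+q$. In each case below we list all nonzero spaces $Y_\mu(J)$.
\begin{enumerate}
\item If $q=1$, then $\dim Y_{(d+1)}=1$.
\item If $q=2$, then $\dim Y_\mu=\mu_1-\mu_2+1$ for $\mu_2\ge2$.
\item If $q=d$, then $\dim Y_{(2^d)}=1$.
\item If $d=4$ and $q=3$, then $\dim Y_{(3,2,2)}=3$. In addition, $\dim Y_{(3,3,1)}=1$ if the seven points $[p_e]$ lie on a conic.
\end{enumerate}
\end{Prop}

\begin{proof}
If $\mu_q\ge2$, Theorem \ref{thm:uniform} gives $Y_\mu=S_\mu Q$. This proves (1). In (2), a section with $\mu_2\le1$ is a binary form of degree at most $|J|$. It has at least $|J|$ zeros and degree $|J|-2$ if $\mu_2=1$, and at least $2|J|$ zeros if $\mu_2=0$. So it vanishes.

For (3) we may assume $d\ge2$ and $J=\{1,\dots,2d\}$. Let $0\ne s\in Y_\mu$. In any basis of $Q$ chosen from the $p_e$, each weight of $s$ has all entries at least $2$ and sum $2d$. So $s$ has weight $(2,\dots,2)$. The annihilator $\mathfrak h\subset\mathfrak{sl}(Q)$ of $s$ therefore contains the diagonal subalgebra of each such basis.

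Work in the basis $p_1,\dots,p_d$, so that $\mathfrak h$ is the sum of the diagonal subalgebra and some root spaces. Fix $i\le d$, and consider the projection onto $Kp_{d+1}$ along the $p_j$ with $j\le d$, $j\ne i$. Its traceless part lies in $\mathfrak h$, and all its off-diagonal entries in column $i$ are nonzero. Hence $\mathfrak h$ contains every root space. Then $s$ is $SL(Q)$-invariant and $\mu=(2^d)$.

For (4), it remains to treat $\mu_3\le1$. Let $C=\{f=0\}$ be the conic through five of the points. It is smooth, since no three are collinear. On $C\cong\PP^1$ the bundle $Q/\cO(-1)$ restricts to $\cO_{\PP^1}(1)^{\oplus2}$. So $\cE_\mu|_C$ is a sum of line bundles of degree $\mu_1+\mu_2-2\mu_3$. Dividing a section by $f$ raises $\mu_3$ by $2$.

If $\mu_3=1$, this degree is $4$, and $s\in Y_\mu$ vanishes at five points of $C$. Hence $s/f$ is a section of $\cE_{(\mu_1,\mu_2,3)}$. For $s\ne0$ this forces $\mu=(3,3,1)$, and then $Y_\mu$ is the space of conics through the seven points.

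If $\mu_3=0$, the degree is $7$, and $s$ vanishes doubly at five points of $C$. Hence $f$ divides $s$. The quotient vanishes at the five points and takes values in a bundle of degree $3$ on $C$, so $f^2$ divides $s$. But $\cE_{(\mu_1,\mu_2,4)}$ has no sections, since $\mu_2\le3$.
\end{proof}

In particular, among configurations in linear general position, the $\beta_J$ are constant if $d\le3$ or $n\le6$.

The next lemma is a classical case of Gale duality \cite{EP}. For $y\in\PP^3$ with nonzero coordinates, let $y^{-1}$ be its image under the Cremona transformation that inverts each coordinate.

\begin{Lem}\label{lem:cremona}
Suppose that the four coordinate points of $\PP^3$ and points $y_1,y_2,y_3$ are in linear general position. The following are equivalent:
\begin{enumerate}
\item the Gale transform lies on a conic;
\item $y_1^{-1},y_2^{-1},y_3^{-1}$ are collinear;
\item the seven points lie on a twisted cubic.
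\end{enumerate}
\end{Lem}

\begin{proof}
The Gale transform consists of the three coordinate points of $\PP^2$ and the four points $(y_{1a}:y_{2a}:y_{3a})$. A conic through the coordinate points has the form $c_1u_2u_3+c_2u_1u_3+c_3u_1u_2$. It contains the other four points exactly when $\sum_ic_i/y_{ia}=0$ for every $a$. This shows that (1) and (2) are equivalent.

The twisted cubics through the coordinate points are the Cremona images of the lines that miss the edges of the coordinate tetrahedron. By linear general position, the line through $y_1^{-1}$ and $y_2^{-1}$ misses these edges. So (2) and (3) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P3}]
By Theorem \ref{thm:degree}, only $5\le|J|\le8$ can contribute. Theorem \ref{thm:formula}, Proposition \ref{prop:cases} and Lemma \ref{lem:cremona} give the following table, with dimensions from Weyl's formula.
\[
\begin{array}{c|c|c|c|c}
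|J|&\mu&\mu'&\dim S_{\mu'}K^4&\dim Y_\mu\\\hline
5&(5)&(1^5)&0&1\\
6&(4,2)&(2,2,1,1)&6&3\\
6&(3,3)&(2,2,2)&10&1\\
7&(3,2,2)&(3,3,1)&60&3\\
7&(3,3,1)&(3,2,2)&36&\text{$1$ on a twisted cubic, else $0$}\\
8&(2^4)&(4,4)&105&1
\end{array}
\]
Summing the products of the last two columns gives the stated numbers.
\end{proof}

\begin{Cor}\label{cor:eur}
Let $\cK$ be the tautological subbundle of a realization $\Rel_E\subset K^7$ of the uniform matroid $U_{3,7}$. Then $h^6(\Pi,S_{(3,3,1)}\cK)$ is $1$ if the seven points of $\PP^2$ lie on a conic, and $0$ otherwise. In particular, it is not determined by the matroid.
\end{Cor}

\begin{proof}
Take $\dim W\ge7$. By Theorem \ref{thm:minors}, all minimal generators of total degree $7$ have multidegree $E$. Comparing isotypic components in \eqref{eq:tor} and Theorem \ref{thm:formula} gives $h^6(\Pi,S_\mu\cK)=\dim Y_\mu(E)$ for $\mu\vdash7$. Now apply Proposition \ref{prop:cases}(4).
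\end{proof}

\section{Application: universality}\label{sec:murphy}

\begin{proof}[Proof of Theorem \ref{thm:murphy}]
\textbf{Step 1: forcing planarity.} Let $N$ have points $y_1,\dots,y_k$. Add points $o,y_1',\dots,y_k'$. Declare the following triples collinear, and no others: those of $N$, the triples $\{o,y_i,y_i'\}$, and all triples among the $y_i'$. Call this incidence structure $N^+$, and put $h=2k+1$.

A realization of $N^+$ by distinct points of $\PP^2$ is determined by a realization of $N$, the point $o$, and the line $\ell$ containing the $y_i'$. For any realization of $N$, a general pair $(o,\ell)$ creates no further collinearities. So $\Real(N^+)$ is an open subset of $\Real(N)\times\PP^2\times(\PP^2)^\vee$ that surjects onto $\Real(N)$.

Any realization of $N^+$ by distinct points of $\PP^3$ spans a plane, namely the span of $o$ and $\ell$.

\textbf{Step 2: the locus $S$.} Let $n=4+h$, and index the last $h$ points by $N^+$. For each triple $\tau\subset N^+$ put $J_\tau=\{1,2,3,4\}\cup\tau$. Define $S\subset U_n$ by requiring $\beta_{J_\tau}=216$ if $\tau$ is collinear, and $\beta_{J_\tau}=180$ if it is not.

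Let $S_0\subset S$ be the locus where the first four points are the coordinate points. The action map $PGL_4\times S_0\to S$ is a torsor for the diagonal torus.

By Theorem \ref{thm:P3} and Lemma \ref{lem:cremona}, the Cremona transformation identifies $S_0$ with an open set of realizations of $N^+$ in $\PP^3$. It consists of those realizations $(z_i)$ for which all coordinates $z_{ia}$ are nonzero and all square minors of the $4\times h$ matrix $(1/z_{ia})$ are nonzero.

\textbf{Step 3: comparison with $\Real(N^+)$.} Let $S_1$ be the set of pairs $(y,\iota)$, where $y\in\Real(N^+)$ and $\iota:\PP^2\to\PP^3$ is a linear embedding such that $\iota(y)$ satisfies these conditions. By Step 1, the map $S_1\to S_0$ is a $PGL_3$-torsor.

The set $S_1$ is open in the product of $\Real(N^+)$ with the space of linear maps $\iota$. We claim that it surjects onto $\Real(N^+)$. Write $y=(y_i)_{i\in N^+}$. Choose linear forms $\phi,\psi$ on $K^3$ such that the numbers $s_i=\phi(y_i)/\psi(y_i)$ are defined and distinct. For general scalars $c_1,\dots,c_4$, the linear map with coordinates $\phi+c_a\psi$ yields the Cauchy matrix
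\[
\big(1/(s_i+c_a)\big),
\]
up to scaling of columns. All its square minors are nonzero. This condition is open, so it also holds for a general linear map, which is an embedding. The claim follows.

Set $\widetilde S=PGL_4\times S_1$. The map $\widetilde S\to S$ is a composite of torsors for connected groups. The map $\widetilde S\to\Real(N)$ is surjective, and is the restriction to an open set of the projection from a product with a smooth irreducible variety. Both maps are smooth with irreducible fibers.
\end{proof}

\appendix
\section{The minors generate}\label{app}

We prove Theorem \ref{thm:minors} by computing a generic initial ideal, as in \cite{Li,CDG}. Put $m=r+1$, and let $I'\subset I_M$ be the ideal generated by the $D_J$.

Choose a general basis $x_{e,0},\dots,x_{e,r}$ of the linear forms in each column $e$, and a term order with $x_{e,0}<\dots<x_{e,r}$. Then $\init(I_M)$ is invariant under the substitutions $x_{e,c}\mapsto x_{e,c}+\gamma x_{e,c'}$ with $c'>c$. This is the usual Borel-fixedness of generic initial ideals \cite[\S15.9]{Eis}, applied to a product of general linear groups.

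Write $b(J)=\sum_{e\in J}b_e$. By Rado's theorem \cite[\S11.2]{Oxl}, for $0\le b_e\le m$ the vectors $x_{e,c}\otimes v_e\in W^*\otimes V$ with $e\in J$ and $c<b_e$ span a space of dimension
\begin{equation}\label{eq:rado}
\min_{J'\subset J}\big(m\rk(J')+b(J\setminus J')\big).
\end{equation}

Given a monomial, let $b_e$ be the largest $c$ such that $x_{e,c}$ divides it, or $0$ if there is none. Call the monomial \emph{small} if $b(J)<m\rk(J)$ for every nonempty $J$. We show that monomials which are not small lie in $\init(I')$, and that small monomials do not lie in $\init(I_M)$. Then $\init(I')=\init(I_M)$, and hence $I'=I_M$.

\subsection{Monomials that are not small}
Take a minimal nonempty $J$ with $b(J)\ge m\rk(J)$. Minimality gives $b_e>0$ for $e\in J$, so $\prod_{e\in J}x_{e,b_e}$ divides the monomial. It also shows that the minimum in \eqref{eq:rado} is $m\rk(J)$.

The space $L_J$ is the kernel of the map sending $x_{e,c}$ to $x_{e,c}\otimes v_e$ for $e\in J$. So for each $f\in J$ there is a form $\ell^f\in L_J$ equal to $x_{f,b_f}$ plus a combination of variables $x_{e,c}$ with $c<b_e$. The determinant $\det(\ell^f_e)\in D_J$ has initial term $\prod_{e\in J}x_{e,b_e}$.

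\subsection{Small monomials}
Let $P\subset(\PP^r)^n$ be defined by $x_{e,c}=0$ for $c<b_e$. Smallness and \eqref{eq:rado} show that, for each $f$, the vector $x_{f,b_f}\otimes v_f$ is independent of the $x_{e,c}\otimes v_e$ with $c<b_e$. A general $g\in\Hom(V,W)$ killed by the latter vectors therefore has $gv_f\ne0$ for all $f$. Thus $X_M$ meets $P$.

The set $P$ is closed and invariant under scaling the variables. So the zero locus of $\init(I_M)$, which contains a limit of such rescalings of $X_M$, also meets $P$. A point of this intersection has, in each column $e$, a nonzero coordinate of index at least $b_e$. By Borel-fixedness, the zero locus then contains a point at which all $x_{e,c}$ with $c\le b_e$ are nonzero. Our monomial does not vanish there, so it does not lie in $\init(I_M)$. \qed

\end{document}
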